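\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cI}{\mathrm{c\text{-}Ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
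\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}

\title{$K$-types for generic representations\\ of quasi-split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a quasi-split reductive group over a non-archimedean local field, of any residue characteristic. To each generic component $\Delta$ of the tempered dual of $G$ we attach an irreducible representation $\sigma_\Delta$ of a compact open subgroup. It occurs with multiplicity one in the generic members of $\Delta$, and any other irreducible tempered representation containing it has strictly smaller monodromy. These $K$-types determine the monodromy of every generic irreducible representation. For $GL_n$ such $K$-types are due to Schneider and Zink. We construct them from quantizations of covers of nilpotent orbits on the dual side.
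\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how much of a generic representation of a $p$-adic group can be read off from the representations of compact open subgroups that it contains.

Let $F$ be a non-archimedean local field and $G$ the group of $F$-points of a connected quasi-split reductive group. We fix a Whittaker datum, and ``generic'' always refers to it. Every irreducible smooth representation of $G$ lies in a Bernstein component $\Omega=[M,\rho]_G$, which records its supercuspidal support up to unramified twist. An $\Omega$-type \cite{BK} is a representation $\lambda$ of a compact open subgroup $J$ which occurs in precisely the irreducible representations of $\Omega$.

Tempered representations have a finer invariant. An irreducible tempered representation is a summand of $i_P^G\delta$, with $\delta$ a discrete series representation of a Levi subgroup $L$, and $(L,\delta)$ is unique up to conjugacy. The class $\Delta=[L,\delta]$ of this pair, up to conjugation and unitary unramified twist, is a \emph{tempered component}. Its \emph{members} are the irreducible summands of the $i_P^G(\delta\otimes\chi)$, with $\chi$ unitary and unramified. A Bernstein component contains finitely many tempered components \cite{Wa}. We call $\Delta$ \emph{generic} if $i_P^G\delta$ is generic. Each $i_P^G(\delta\otimes\chi)$ then has exactly one generic summand.

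For $GL_n(F)$ all tempered components are generic. Those inside $\Omega$ are indexed by partition-valued functions $\cP$, which give the Jordan type of the monodromy operator of the Langlands parameter. Schneider and Zink \cite{SZ} attached to $\cP$ an irreducible summand $\sigma_\cP(\lambda)$ of $\Ind_J^K\lambda$, where $K=GL_n(\mathcal O_F)$. It occurs once in the members of the component $\cP$, and otherwise only in representations with smaller monodromy. Shotton \cite[Theorem 3.7]{Sh} treated generic representations which need not be tempered. Pyvovarov \cite{Py} proved that the type with the largest monodromy occurs exactly in the generic representations of $\Omega$, with multiplicity one. He also asked for analogues of his theorem and of Shotton's for other reductive groups. We extend the $K$-types of Schneider--Zink, and their detection of the monodromy of generic representations, to all quasi-split groups.

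Suppose that $\Omega$ contains a generic representation. In section \ref{sec:hecke} we attach to $\Omega$ a complex semisimple Lie algebra $\fd$ with an action of a finite group $R$. To each irreducible $\pi$ in $\Omega$ we attach a nilpotent orbit $O(\pi)\subset\fd$, well defined up to $R$, which we call its \emph{monodromy}. For $GL_n$ this is the Jordan type above. For the Iwahori component of a split group it is the orbit in the Kazhdan--Lusztig parameter \cite{KL}. The definition uses only the Hecke algebra of $\Omega$, so no local Langlands correspondence is assumed. We write $O'\le O$ if $O'\subset R\cdot\overline O$. (The order on partitions in \cite{SZ,Py} is the opposite one.) The generic members of a generic tempered component $\Delta$ all have the same monodromy, denoted $O(\Delta)$.

\begin{thm}\label{main}
To every generic tempered component $\Delta\subset\Omega$ one can attach a compact open subgroup $K_\Delta$ of $G$, depending only on $\Omega$ and $O(\Delta)$, and an irreducible representation $\sigma_\Delta$ of $K_\Delta$, such that the following hold for every irreducible representation $\pi$ of $G$.
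\begin{enumerate}
\item[(i)] If $\pi$ contains $\sigma_\Delta$, then $\pi$ lies in $\Omega$ and $O(\pi)\le O(\Delta)$.
\item[(ii)] If $\pi$ is tempered, lies in $\Omega$, and $O(\pi)=O(\Delta)$, then
\[
\dim\Hom_{K_\Delta}(\sigma_\Delta,\pi)=
\begin{cases}
1&\text{if $\pi$ is a generic member of $\Delta$,}\\
0&\text{otherwise.}
\end{cases}
\]
\item[(iii)] If $\pi$ is any generic representation in $\Omega$, then it contains $\sigma_\Delta$ for exactly one $\Delta\subset\Omega$ with $O(\Delta)=O(\pi)$, and it does so with multiplicity one.
\end{enumerate}
\end{thm}

So the monodromy of a generic $\pi$ is the smallest of the orbits $O(\Delta)$ for which $\pi$ contains $\sigma_\Delta$. This is the form in which the inertial local Langlands correspondence with monodromy is used for $GL_n$. It also follows that the multiplicities of the $\sigma_\Delta$ in the generic tempered components form a unitriangular matrix (Corollary \ref{triangular}).

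Outside type $A$, the closest earlier results concern unipotent representations. Genericity of Iwahori-spherical representations is detected by a Steinberg type \cite{BM,Re2}; Opdam and Solleveld \cite{OS} proved the Hecke algebra form of this for all generic Bernstein components. Reeder \cite{Re1} computed leading $K$-types of the unipotent discrete series of exceptional groups. Lusztig \cite{Lu3} proved that every two-sided cell of an affine Weyl group meets a finite parabolic subgroup, which suggests that parahoric types should see every monodromy. For real infinitesimal character, parahoric restriction is related to the monodromy through wavefront sets in \cite{CMO}.

The subgroup $K_\Delta$ really has to move. Take the Iwahori component of split $G_2$ and a hyperspecial $K$. Label the summands of $\Ind_I^K1$ by characters of the Weyl group, so that the Steinberg representation has label $1$. The three generic discrete series with subregular monodromy give
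\[
1+\phi_{2,1},\qquad 1+\phi_{2,2},\qquad 1+\epsilon ,
\]
where $\epsilon\neq1$ is trivial on the reflections in the long roots of $\fd$. The component whose monodromy is the minimal orbit gives $1+\phi_{2,1}+\phi_{2,2}+\epsilon$. Hence no summand of $\Ind_I^K1$ can serve as its $\sigma_\Delta$.

We now outline the proof. The theory of types and a deformation of the Hecke algebra to $q=1$ reduce the theorem to a problem about an extended affine Weyl group. We need an element $z$ of its group algebra which is supported on a \emph{finite} subgroup, kills the modules whose monodromy is not in $\overline O$, and has rank one on the right modules with monodromy $O$. We quantize a cover of $O$, localize the resulting Harish-Chandra bimodules on the flag variety, and take their classes in the $K$-theory of the Steinberg variety. These bimodules have an infinitesimal character $\kappa$, and this forces the classes to be supported on the stabilizer of $-\kappa$. So $\kappa$ determines the point of the building of $G$ fixed by $K_\Delta$. Over $O$ the classes are exterior products, which gives rank at most one. The Galois group of the cover separates the components with the same monodromy.

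The quantizations are those of Losev, Mason-Brown and Matvieievskyi \cite{Lo,LMM}. Writing unipotent bimodules as elements of the group algebra of an integral Weyl group goes back to Barbasch and Vogan \cite{BV}. The link between such modules, cells and the homology of Springer fibres appears in the theory of finite $W$-algebras \cite{Do,LO,BL}. Types and their Hecke algebras for arbitrary $G$ are taken from the recent preprints \cite{Ty,Nie}, which follow \cite{Mo,AFMO}. They are used only in Lemma \ref{types}.

Two questions remain outside this paper. We construct no $K$-types for non-generic tempered components. We also do not prove that $\sigma_\Delta$ occurs in every generic representation of smaller monodromy, as $\sigma_\cP(\lambda)$ does for $GL_n$.

\subsection*{Notation}

Representations of $p$-adic groups are smooth and complex. Parabolic induction $i_P^G$ and the Jacquet functor $r_P$ are normalized. Homology means Borel--Moore homology, and both homology and $K$-theory are taken with complex coefficients.

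Let $C$ be a connected complex reductive group with Lie algebra $\fc$, Weyl group $W_C$ and flag variety $\cB^C$. Let $\mu:Y_C=T^*\cB^C\to\fc$ be the Springer map and $Z_C=Y_C\times_\fc Y_C$. For $N$ nilpotent let $\cB^C_N=\mu^{-1}(N)$, of dimension $d=d(N)$. Let $S=\bigoplus S^j$ be the ring of polynomial functions on a Cartan subalgebra and $\hat S$ its completion. We use the following facts from Springer theory \cite{BoM,CG,DLP,Lu1}.

\begin{enumerate}
\item[(S1)] We have $H^C_*(Y_C)=S$. The convolution algebra $H_*^C(Z_C)$ is $S\rtimes W_C$, acting on $S$ in the natural way. It also acts on each $H_*(\cB^C_N)$.
\item[(S2)] The top degree quotient $H_{2d}(\cB^C_N)$ is $\bigoplus_\eta E(N,\eta)\otimes\eta$. Here $\eta$ runs over the irreducible representations of the component group of the centralizer of $N$, and the non-zero $E(N,\eta)$ are the distinct irreducible representations of $W_C$. The lower degrees contain only $E(N',\eta')$ with $N$ in the boundary of $C\cdot N'$. The $W_C$-invariants in $H_*(\cB^C_N)$ are $H_0(\cB^C_N)$.
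\item[(S3)] For a closed invariant set $\cZ$ of nilpotent elements, $H^C_*(\mu^{-1}\cZ)$ embeds in $S$ as a graded $W_C$-stable ideal $S_\cZ$. If $C\cdot N$ is open in $\cZ$, restriction to the fibre is an $S\rtimes W_C$-linear map $\res_N:S_\cZ\to H_*(\cB^C_N)$. It sends degree $j$ to $H_{4d-2j}$, and degree $d$ onto $E(N,1)$.
\item[(S4)] The representation $E(N,1)$ occurs exactly once in $S^d$.
\end{enumerate}

\section{Hecke algebras}\label{sec:hecke}

From now on $\Omega=[M,\rho]_G$ contains a generic representation. Let $M^1$ be the subgroup generated by the compact subgroups of $M$, and $\rho^1$ an irreducible summand of $\rho|M^1$. The endomorphism ring of $\cI_{M^1}^M\rho^1$ is the group algebra $A=\C[\Lambda]$ of a lattice $\Lambda\subset M/M^1$. We write $e^x$ for its basis and $\KK$ for its field of fractions. The torus $\TT=\operatorname{Spec}A$ is the set of unramified twists of $\rho$, and the stabilizer $W_\Omega$ of this set in $N_G(M)/M$ acts on it.

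Fix a parabolic subgroup $P$ with Levi factor $M$, and let $\Lambda^+\subset\Lambda$ be the cone of elements which contract its unipotent radical. The functor
\[
V(\pi)=\Hom_M(\cI_{M^1}^M\rho^1,\,r_P\pi)
\]
identifies the component $\Omega$ with the category of modules over its endomorphism algebra $\cH\supset A$. We recall the structure of $\cH$ from \cite{So2}, \cite[Theorems E and A.1]{OS} and \cite[Theorem 6.7]{So3}.

\begin{enumerate}
\item[(H1)] There is a reduced based root system $\Phi\subset\Lambda$, for which $\Lambda^+$ is dominant, such that $W_\Omega=W\rtimes R$. Here $W$ is the Weyl group of $\Phi$ and $R$ preserves the positive roots. For a suitable unitary base point, $W$ acts linearly on $\TT$, and each $r\in R$ acts by a linear map followed by a unitary translation trivial on $\Phi$. There are invariant real parameters $q_\alpha>q_\alpha^*\ge1$ such that $\cH$ is the subalgebra of $\KK\rtimes W_\Omega$ generated by $A$, $R$ and
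\begin{equation}\label{Talpha}
T_\alpha=c_\alpha(1-s_\alpha)-1,\qquad
c_\alpha=\frac{(q_\alpha-e^{-\alpha})(q^*_\alpha+e^{-\alpha})}{1-e^{-2\alpha}},
\end{equation}
for $\alpha$ simple. One has $q^*_\alpha>1$ only if $\alpha$ is a short root in a factor $B_n$, $n\geq 1$, and $\langle\Lambda,\alpha^\vee\rangle\subset2\Z$. (Where the references have $q_\alpha=q_\alpha^*$, we have replaced $\alpha$ by $2\alpha$.)
\item[(H2)] The equivalence respects temperedness. An irreducible $\pi$ is generic if and only if $V(\pi)$ has a non-zero $R$-fixed vector on which every $T_\alpha$ acts by $-1$. (We have twisted the action of $R$ by a character to obtain this form.)
\item[(H3)] For unitary $t\in\TT$ let $\Phi_t$ be the set of roots $\alpha$ such that $c_\alpha$ has a pole at $t$. Put $k_\alpha=\log q_\alpha$ if $e^\alpha(t)=1$, and $k_\alpha=\log q_\alpha^*$ if $e^\alpha(t)=-1$. These are equal parameters up to rescaling of the roots: on each irreducible factor of $\Phi_t$, either $k_\alpha$ or $k_\alpha/|\alpha|^2$ is constant.
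\end{enumerate}

Put $\Lambda_0=\Lambda\cap\mathbb Q\Phi$.

\begin{lemma}\label{dual}
There is a simply connected complex semisimple group $D$, with a pinning based on $T\subset B$, root lattice $Q$, weight lattice $X$ and a pinned automorphism $\theta$, with the following properties.
\begin{enumerate}
\item[(a)] The simple roots of $\Phi$ are the sums over the $\theta$-orbits of simple roots of $D$. Moreover $W=W_D^\theta$ and $Q^\theta\subset\Lambda_0\subset X^\theta$. The action of $R$ on $\Phi$ lifts to an action by pinned automorphisms commuting with $\theta$.
\item[(b)] Let $t\in\TT$ be unitary. Choose a unitary $t_1\in T$ which agrees with $t$ on $\Lambda_0$, and put $s=t_1\theta$. The roots of $\fc=\fd^s$ are the $\alpha/k_\alpha$, $\alpha\in\Phi_t$, up to a positive constant on each simple factor of $\fd=\operatorname{Lie}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat each irreducible factor of $\Phi$ separately, making the same choice for factors with the same type and parameters. Suppose first that all $q_\alpha^*=1$, and apply (H3) at $t=1$. If $k_\alpha$ is constant, take $D$ of type $\Phi$ and $\theta=1$. Otherwise $\Phi$ has type $B_n$, $C_n$, $F_4$ or $G_2$, and we take ${}^2\!A_{2n-1}$, ${}^2\!D_{n+1}$, ${}^2\!E_6$ or ${}^3\!D_4$ respectively. If some $q^*_\alpha>1$, then $\Phi=B_n$ and we take ${}^2\!A_{2n}$. For $n\ge2$, apply (H3) at $t=1$ and at a point where all short roots equal $-1$. This gives $q_\beta=q_\alpha=(q_\alpha^*)^2$ for $\beta$ long and $\alpha$ short.

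The lattice $X^\theta$ consists of the $x\in\mathbb Q\Phi$ such that $\langle x,\alpha^\vee\rangle$ is always an integer, and is even when $q_\alpha^*>1$. This gives (a).

For (b) it suffices, by $W$-conjugation, to consider for all $t$ a simple root $\alpha$, the sum over an orbit of size $m$. If the orbit consists of orthogonal roots, it contributes the root $\alpha/m$ to $\fc$ exactly when $e^\alpha(t)=1$. If it spans a system $A_2$, that system contributes $\alpha/2$ when $e^\alpha(t)=1$, and $\alpha$ when $e^\alpha(t)=-1$. This agrees with the parameters above.
\end{proof}

The constants in (b) are independent of $t$, except that on a factor ${}^2\!A_2$ we allow them to depend on the sign $e^\alpha(t)$. We keep the notation $s$ and $\fc$ throughout. The group $C=D^s$ is connected \cite{St}, with maximal torus $T^\theta$, and $W_C=W(\Phi_t)$. We have $\operatorname{Lie}\TT=\ft^\theta\oplus\fz$, with $\fz$ fixed by $W$. The stabilizer of $t$ in $W_\Omega$ is $W_t=W_C\rtimes\Gamma_t$, where $\Gamma_t$ preserves the positive roots of $\Phi_t$. It acts on $\fc\oplus\fz$ by pinned automorphisms.

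Let $\bar D$ be the quotient of $D$ with character lattice $Q+\Lambda_0$. The image of $s$ in $\bar D\theta$ is determined by $t$ up to conjugation by $T$. By a \emph{class} $\cP$ we mean a $D$-conjugacy class of pairs $(N,c)$, where $N\in\fd$ is nilpotent and $c$ is a connected component of the centralizer of $N$ in the coset $\bar D\theta$. There are finitely many classes, and they replace the partition-valued functions of \cite{SZ}. A pair $(t,N)$, with $t$ unitary and $N\in\fc$ nilpotent, has a class: take for $c$ the component containing $s$.

The centre of $\bar D$ is the character group of $\Lambda_0/Q^\theta$. So $r\in R$ acts on $\bar D\theta$ by its pinned automorphism, followed by multiplication by the central element given by its translation part. Hence $R$ acts on classes, and the $R$-orbit of the class of $(t,N)$ depends only on the $W_\Omega$-orbit of $(t,C\cdot N)$.

Let $\mathbb H_t$ be the graded Hecke algebra generated by the polynomials on $\operatorname{Lie}\TT$ and by
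\[
\mathbf s_\alpha=1-\frac{\alpha+k_\alpha}{\alpha}(1-s_\alpha),\qquad\alpha\text{ simple in }\Phi_t .
\]
The $\mathbf s_\alpha$ generate a copy of $W_C$. By Lusztig's reduction theorems \cite{Lu2}, \cite[\S2.1]{So1}, \cite{So2}, an irreducible $\pi$ in $\Omega$ corresponds to a unitary $t$, taken up to $W_\Omega$, together with a simple $\mathbb H_t\rtimes\Gamma_t$-module $\EE$ with real weights. The correspondence respects temperedness. In particular $\EE$ is a representation of $W_t$.

For $0\le\varepsilon\le1$ define $c_\alpha^{(\varepsilon)}$ and $\cH_\varepsilon$ by raising all parameters in \eqref{Talpha} to the power $\varepsilon$. Thus $\cH_1=\cH$ and $\cH_0=A\rtimes W_\Omega$. The next lemma is the scaling argument of \cite[\S4]{So1}.

\begin{lemma}\label{scaling}
There are $\cH_\varepsilon$-modules $V_\varepsilon(\pi)$ on a fixed vector space, with the generators acting continuously in $\varepsilon\in[0,1]$, such that
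\[
V_1(\pi)=V(\pi),\qquad V_0(\pi)=\Ind_{A\rtimes W_t}^{\cH_0}(t\otimes\EE).
\]
The representation $\pi$ is generic if and only if $\EE^{W_t}\ne0$.
\end{lemma}

\begin{proof}
The space is the sum of the conjugates $\EE_{t'}$ of $\EE$, for $t'\in W_\Omega t$. An element $w$ which carries the positive roots of $\Phi_{t'}$ to positive roots transports $\EE_{t'}$ to $\EE_{wt'}$. For $\varepsilon>0$ the reduction theorems give the following action on $\EE_{t'}$. The group $R$ acts by transport, and $a\in A$ acts through the analytic function $\xi\mapsto a(t'\exp\varepsilon\xi)$. If $\alpha\notin\Phi_{t'}$, then $T_\alpha+1$ acts by $c_\alpha^{(\varepsilon)}(1-s_\alpha)$, with $s_\alpha$ acting by transport. If $\alpha\in\Phi_{t'}$, it acts by
\[
c_\alpha^{(\varepsilon)}(t'\exp\varepsilon\xi)\,\frac{\alpha(\xi)}{\alpha(\xi)+k_\alpha}\,(1-\mathbf s_\alpha).
\]
In both cases the coefficient is analytic in $(\varepsilon,\xi)$ for $\varepsilon\in[0,1]$ and $\xi$ real, and equals $1$ at $\varepsilon=0$. This proves the first assertion.

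The $T_\alpha$ and $R$ generate a continuous family of finite-dimensional semisimple algebras. Multiplicities are constant in such a family, so the second assertion follows from (H2).
\end{proof}

By Lemma \ref{dual}, $\mathbb H_t$ is the graded Hecke algebra of $\fc\oplus\fz$ with equal parameters. We recall the classification of its modules \cite{Lu1,AMS}.

\begin{enumerate}
\item[(L)] The simple $\mathbb H_t$-modules with real weights are the $\LL(N,y,\eta)$, the triples being taken up to conjugacy. Here $N\in\fc$ is nilpotent, $y\in\fc\oplus\fz$ is real semisimple and commutes with an $\mathfrak{sl}_2$-triple $(N,h,N^-)$, and $\eta$ is an irreducible representation of the component group of the centralizer of $(N,y)$ which occurs in $H_*(\cB^C_N)$.

There is a standard module $\XX(N,y)$, natural with respect to automorphisms. It is isomorphic to $H_*(\cB^C_N)$ compatibly with $W_C$ and with the stabilizer of $(N,y)$ in $C_{\rm ad}\rtimes\Gamma_t$. The multiplicity space $\XX(N,y,\eta)$ of $\eta$ contains $\LL(N,y,\eta)$ once, and its other composition factors have strictly larger orbits.

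The module $\LL(N,y,\eta)$ is tempered if and only if $y=0$. It then equals $\XX(N,0,\eta)$, and its central character $\nu_N$ is $h/2$, rescaled by the constants of Lemma \ref{dual}(b).
\end{enumerate}

Let $\LL(N,y,\eta)$ be a constituent of $\EE$; the others are its conjugates under $\Gamma_t$. We define the \emph{monodromy} $O(\pi)$ to be $D\cdot N$, and $\cP(\pi)$ to be the class of $(t,N)$. Both are well defined up to $R$.

From now on $S$ is the ring of polynomials on $\ft^\theta$. Let $\tilde E(N)$ be the $W_t$-submodule of $S^{d(N)}$ generated by $E(N,1)$. It is irreducible by (S4).

\begin{lemma}\label{lowest}
Let $\pi$, $t$, $\EE$ and $N$ be as above.
\begin{enumerate}
\item[(a)] Every irreducible $W_t$-summand of $\EE$ occurs in some $\Ind_{W_C}^{W_t}E(N',\eta')$ with $N\in\overline{C\cdot N'}$.
\item[(b)] The representation $\tilde E(N)$ occurs at most once in $\EE$. It occurs if $\pi$ is generic. If $\pi$ is tempered, it occurs only if $\pi$ is generic.
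\item[(c)] Every pair $(t,N)$ comes from a generic tempered representation $\pi(t,N)$. Its supercuspidal support is $t\exp\nu_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (L) and (S2). Put $\LL=\LL(N,y,\eta)$. If $\eta\ne1$, then $\LL$ contains neither the trivial representation nor a conjugate of $E(N,1)$. So $\pi$ is not generic and $\tilde E(N)$ does not occur.

Let $\eta=1$. The stabilizer $\Gamma'$ of $\LL$ in $\Gamma_t$ acts geometrically on $\XX(N,y,1)$, and hence on $\LL$. By Clifford theory $\EE$ is induced from $\LL\otimes\tau$, for an irreducible representation $\tau$ of $\Gamma'$. The single copy of $E(N,1)$ in $\XX(N,y,1)$ lies in $\LL$, because the other composition factors have larger orbits. Since $\res_N$ is natural, $\Gamma'$ acts on this copy as it does on the copy in $S^d$. No other conjugate of $E(N,1)$ occurs in $\LL$. So by Frobenius reciprocity $\tilde E(N)$ has multiplicity $\dim\tau^{\Gamma'}$ in $\EE$.

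On the other hand $\EE^{W_t}=(\LL^{W_C}\otimes\tau)^{\Gamma'}$. The space $\LL^{W_C}$ is either zero or the line $H_0(\cB_N^C)$, on which $\Gamma'$ acts trivially, and it is this line when $y=0$. With Lemma \ref{scaling} this proves (b). For (c) take $y=0$ and $\eta$, $\tau$ trivial.
\end{proof}

\begin{lemma}\label{components}
Two generic tempered representations $\pi,\pi'$ in $\Omega$ are members of the same tempered component if and only if $\cP(\pi)$ and $\cP(\pi')$ agree up to $R$.
\end{lemma}

\begin{proof}
A generic irreducible representation is determined by its supercuspidal support. So we may view the generic tempered representations as a subset of $\TT/W_\Omega$. The generic tempered components partition it into finitely many compact connected sets. It is enough to show that the fibres of $\pi\mapsto R\cdot\cP(\pi)$ are also compact and connected, for then both partitions are the partition into connected components.

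Fix $(t,N)$. We may assume that $N$ is distinguished in a Levi subalgebra $\mathfrak l\supset\ft^\theta$ of $\fc$, that its triple lies in $\mathfrak l$, and that $h\in\ft^\theta$. Let $\mathbb S$ be the identity component of the group of unitary $u\in\TT$ which are trivial on the roots of $\Phi_t$ belonging to $\mathfrak l$. The pairs $(tu,N)$, $u\in\mathbb S$, all have the same class and the same $\nu_N$.

Conversely, let $(t',N')$ have this class. After conjugation by $D$ we may assume that $N'=N$, and that $s$ and $s'$ lie in the same component of the centralizer of the triple in $\bar D\rtimes\langle\theta\rangle$. This centralizer is reductive. In a reductive group, a semisimple element of the component of $s$ is conjugate, under the identity component, to an element $su$ with $u$ in a maximal torus of the centralizer of $s$. Here that torus is the connected centre of the Levi subgroup with Lie algebra $\mathfrak l$, and $u$ is unitary because $s$ and $s'$ are compact elements.

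An element conjugating one point of $T\theta$ to another can be modified by the centralizer so as to normalize $T^\theta$. It then acts through $W$. Finally, the unitary characters of $\Lambda/\Lambda_0$ form a connected group, which lies in $\mathbb S$. So $(t',N')$ is $W$-conjugate to some $(tu,N)$ with $u\in\mathbb S$. The fibre is therefore the image of $t\,\mathbb S\exp\nu_N$.
\end{proof}

We now bring in compact subgroups. We use the following results of \cite[Theorem 1.1, Proposition 4.1, Lemma 4.2, Proposition 5.2]{Nie} on the types constructed in \cite{Ty}.

\begin{enumerate}
\item[(T1)] There are an affine subspace $\mathcal L$ of the enlarged building of $G$ and a discrete group $\cW$ of isometries of $\mathcal L$, with translation subgroup $\Lambda$ and with representatives $n_w\in G$. The group $\cW$ has a normal affine Weyl subgroup $\cW_{\rm aff}$, whose walls belong to a locally finite hyperplane arrangement. Every point $v$ off this arrangement carries an $\Omega$-type $(J_v,\lambda_v)$, and $J_v$ fixes the closure of the chamber of $v$.
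\item[(T2)] The Hecke algebra of $(J_v,\lambda_v)$ has a basis $T'_w$, $w\in\cW$, with $T'_w$ supported on $J_vn_wJ_v$. In this basis it is the semidirect product of the Iwahori--Hecke algebra of $\cW_{\rm aff}$, with parameters $>1$, and a twisted group algebra of the stabilizer $\Xi$ of the $\cW_{\rm aff}$-alcove of $v$.
\item[(T3)] The Jacquet projection identifies $\Hom_{J_v}(\lambda_v,\pi)$ with $V(\pi)$, and hence this Hecke algebra with $\cH$. For $x\in\Lambda^+$ the element $e^x$ is a multiple of $T'_x$.
\item[(T4)] The maps $\cI_{J_v}^G\lambda_v\to\cI_{J_{v'}}^G\lambda_{v'}$ supported on $J_{v'}J_v$ are the multiples of one isomorphism $\Theta_{v'v}$. Each $T'_w$ is such an isomorphism composed with translation by $n_w$.
\end{enumerate}

If $v$ and $v'$ lie in the same alcove, then $\Theta_{v'v}$ matches the lines $\C T'_w$ of the two Hecke algebras, as in \cite[\S3]{AFMO}. To see this we may assume that $v$ and $v'$ are separated by a single hyperplane. The product $\Theta_{vv'}\Theta_{v'v}$ is supported in the stabilizer of a general point of that hyperplane. So it is a scalar, unless the reflection $w$ in the hyperplane lies in $\cW$. In that case $w\in\Xi$, and the product is a multiple of $(T'_w)^2$, which is again a scalar. For $v''$ on the side of $v'$, the Iwahori decomposition gives $J_{v''}J_{v'}J_v=J_{v''}J_v$. These two facts show that $\Theta_{v''v'}\Theta_{v'v}$ is a multiple of $\Theta_{v''v}$ for every $v''$, and similarly for composition on the other side. Now use (T4).

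Call the elements of $A^\times W_\Omega\subset\cH_0$ \emph{monomials}. Modulo scalars they form the group $\Lambda\rtimes W_\Omega$.

\begin{lemma}\label{types}
The span of any finite subgroup of $\Lambda\rtimes W_\Omega$ is contained in a finite-dimensional semisimple subalgebra $\mathsf B\subset\cH_0$ with the following property. There are a compact open subgroup $K$, an $\Omega$-type $(J,\lambda)$ with $J\subset K$, and a bijection $\beta\mapsto\sigma(\beta)$ from the simple $\mathsf B$-modules to the irreducible summands of $\Ind_J^K\lambda$, such that
\[
\dim\Hom_K(\sigma(\beta),\pi)=\dim\Hom_{\mathsf B}(\beta,V_0(\pi))
\]
for all irreducible $\pi$ in $\Omega$.
\end{lemma}

\begin{proof}
\textbf{1. Comparison of the two presentations.} Let $\cH'_\varepsilon$ be the algebra of (T2) with its parameters raised to the power $\varepsilon$. Thus $\cH'_1=\cH$, and $\cH'_0$ is a twisted group algebra of $\cW$. Choose a special vertex of $\cW_{\rm aff}$ whose stabilizer carries the largest parameters. Take $v$ in the alcove at this vertex which lies in the Weyl chamber containing $\Lambda^+$. By (T3), $A$ is the Bernstein subalgebra of $\cH_1'$.

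The Bernstein--Lusztig presentation \cite{Lu2} realizes every $\cH'_\varepsilon$ inside $\KK\otimes_A\cH'_0$. It is generated there by the elements of $\cW$ whose linear part preserves the chamber, and by the elements $T'_w=c_w'^{(\varepsilon)}(1+w)-1$ for the simple reflections $w$ fixing the vertex. The $c'_w$ have the shape \eqref{Talpha}, for some root system, parameters and base point. (To deal with the twist, embed $\cH'_\varepsilon$ diagonally in the tensor product of the twisted group algebra of $\Xi$ and the extension of the Hecke algebra of $\cW_{\rm aff}$ by all its diagram automorphisms.)

For $w\in W_\Omega$ put $I_w=\{b\in\cH: ba=w(a)b\text{ for all }a\in A\}$. In the presentation (H1) we have $I_w=Am_ww$. Here $m_w$ is the product of the numerators, in lowest terms, of the $c_\alpha$ with $\alpha>0>w^{-1}\alpha$. Indeed, $m_ww\in\cH$ by \eqref{Talpha} and induction on the length. Conversely, let $fw\in\cH$. Then $f\in A$, because $\cH$ preserves $A$, and the leading coefficient $f/\prod c_\alpha$ also lies in $A$. So $m_w$ divides $f$.

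The ideal $I_wI_{w^{-1}}$ is thus generated by the product of the numerators of $c_{\alpha}c_{-\alpha}$, over the same roots. Its zero divisor determines these roots, their parameters, and the values of the roots at the base point. The cone $\Lambda^+$ determines which half of the divisor belongs to $m_w$. All this applies equally to the second presentation, and $I_w$ does not depend on a presentation. We conclude that the two presentations have the same functions $c_\alpha^{(\varepsilon)}$. Moreover, under
\[
\KK\otimes_A\cH_0'=\KK\otimes_A\cH=\KK\rtimes W_\Omega ,
\]
the elements of $\cW$ are monomials. So $\cH'_0=\cH_0$ and $\cW\simeq\Lambda\rtimes W_\Omega$.

The generators of the second presentation now take the form
\[
T'_w+1=c_\alpha^{(\varepsilon)}(1-u_\alpha s_\alpha)=c_\alpha^{(\varepsilon)}(1-u_\alpha)+u_\alpha(T_\alpha+1),
\]
with $u_\alpha\in A^\times$ independent of $\varepsilon$. The case $\varepsilon=1$ shows that the denominator of $c_\alpha$ divides $1-u_\alpha$. So $c_\alpha^{(\varepsilon)}(1-u_\alpha)$ lies in $A$ and is continuous in $\varepsilon$. Hence $V_\varepsilon(\pi)$ is also a continuous family of $\cH'_\varepsilon$-modules.

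\textbf{2. The compact subgroup.} Our finite subgroup of $\cW$ fixes a point $v_0\in\mathcal L$. After conjugation by a monomial we may assume that $v_0$ lies in the closure of the alcove of $v$. Let $\mathsf B_\varepsilon\subset\cH'_\varepsilon$ be the span of the $T'_w$ with $wv_0=v_0$, and put $\mathsf B=\mathsf B_0$. Each $\mathsf B_\varepsilon$ is a twisted crossed product of a finite Hecke algebra with positive parameters by a finite group, so it is semisimple. The simple modules of the $\mathsf B_\varepsilon$ therefore correspond to each other, and their multiplicities in $V_\varepsilon(\pi)$ do not depend on $\varepsilon$.

Let $K$ be the stabilizer of $v_0$ in $G$. Move $v$ within its alcove to a chamber whose closure contains $v_0$, so that $J_v\subset K$. Then $T'_w$ is supported in $K$ if and only if $wv_0=v_0$. So $\mathsf B_1$ is the Hecke algebra of $\lambda_v$ in $K$. Its simple modules correspond to the irreducible summands of $\Ind_{J_v}^K\lambda_v$, with the required equality of multiplicities.
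\end{proof}

\section{Quantized orbits}\label{sec:quant}

Fix a $\theta$-stable nilpotent orbit $O\subset\fd$, and let $R_O$ be its stabilizer in $R$. Write $D^+$, $B^+$, $T^+$ for the semidirect products with $\langle\theta\rangle$. Let $\Pi\subset\Pi^+$ be the component groups of the centralizers of a point of $O$ in $\bar D$ and in $\bar D\rtimes\langle\theta\rangle$. The classes with orbit $O$ are the conjugacy classes of $\Pi^+$ lying over $\theta$. In this section $\cB$, $Y$ and $Z$ are the varieties attached to $D$. We identify $\fd^*$ with $\fd$, so that $Y=D\times^B\mathfrak n$, and we put $U=U(\fd)$.

Let $\tilde O\to O$ be the connected $\bar D$-equivariant cover with group $\Pi$. Let $\tilde\Gamma$ be the finite group of all lifts to $\tilde O$ of the pinned automorphisms generated by $\theta$ and $R_O$. The lifts of the powers of $\theta$ form the subgroup $\Pi^+$. We use the canonical quantization of $\tilde O$ \cite[\S3]{Lo}, \cite[Chapters 4 and 5]{LMM}.

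\begin{enumerate}
\item[(Q)] There is an algebra $\tilde\cA$, filtered by $\frac12\Z_{\geq0}$, with $\gr\tilde\cA=\C[\tilde O]$ as a graded Poisson algebra. The action of $D\rtimes\tilde\Gamma$ lifts to $\tilde\cA$. There is a unique filtered homomorphism $U\to\tilde\cA$ which lifts $\C[\fd]\to\C[\tilde O]$ and whose adjoint action is the derivative of the action of $D$.
\end{enumerate}

By uniqueness, this homomorphism is equivariant. Put $\cA=\tilde\cA^\Pi$. For a representation $\varphi$ of $\Pi^+$ put $\cA_\varphi=(\tilde\cA\otimes\varphi)^\Pi$. This is a $D^+$-equivariant $\cA$-bimodule, and $\gr\cA_\varphi$ is the module of sections of the equivariant bundle on $O$ with fibre $\varphi$.

Since $\tilde\cA^D=\C$, the centre of $U$ acts by a character. Represent it by the unique $\kappa\in\ft^*$ whose values on the positive coroots are $\ge0$ for the lexicographic order on $\C$. Then $\kappa$ is dominant, and it is fixed by $\theta$ and $R_O$. Let $\mathscr D_\kappa$ be the corresponding sheaf of twisted differential operators on $\cB$. By \cite{BB}, its modules have no higher cohomology, and
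\begin{equation}\label{BB}
R\Gamma(\cB,\mathscr D_\kappa\otimes_U\mathsf L)=\mathsf L
\end{equation}
for every $U$-module $\mathsf L$ with infinitesimal character $\kappa$. This holds also for singular $\kappa$.

Let $\varrho$ be half the sum of the positive roots of $D$, and $\mathsf M$ the Verma module of highest weight $\kappa-\varrho$. Let $B^+$ act on $\mathsf M$ so as to fix the highest weight vector. Put
\[
\mathscr M=\mathscr D_\kappa\otimes_U\cA,\qquad
\mathsf L_\varphi=\cA_\varphi\otimes_U\mathsf M,\qquad
\mathscr L_\varphi=\mathscr D_\kappa\otimes_U\mathsf L_\varphi ,
\]
with the tensor product filtrations. Then $\gr\mathscr M$ is a $D^+$-equivariant coherent sheaf on $Y$. Likewise $\gr\mathsf L_\varphi$ and $\gr\mathscr L_\varphi$ are $B^+$-equivariant coherent sheaves on $\mathfrak n$ and on $\mu^{-1}(\mathfrak n)$. They induce $D^+$-equivariant sheaves
\[
\cQ_\varphi\ \text{ on }\ Y=D\times^B\mathfrak n,\qquad
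\cF_\varphi\ \text{ on }\ Z=D\times^B\mu^{-1}(\mathfrak n).
\]
All these sheaves are supported over $\overline O$. Let $p_2:Z\to D\times^B\mathfrak n$ be the map induced by $\mu$, and $p_1$ the other projection to $Y$. For $N\in O$ let $\cQ_N$ be the restriction of $\cQ_1$ to the fibre $\cB_N$.

\begin{lemma}\label{product}
Over $O$ we have $\cF_\varphi\simeq p_1^*\gr\mathscr M\otimes p_2^*\cQ_\varphi$. The restriction of $\cQ_\varphi$ to $\cB_N$ is $\cQ_N\otimes\varphi$.
\end{lemma}

\begin{proof}
We have $\mathscr L_\varphi=\mathscr M\otimes_\cA\mathsf L_\varphi$ and $\mathsf L_\varphi=\cA_\varphi\otimes_\cA\mathsf L_1$. Write either product as $\mathsf X\otimes_\cA\mathsf L$. Choose a filtered free resolution of $\mathsf L$ whose associated graded complex resolves $\gr\mathsf L$, and tensor it with $\mathsf X$. The spectral sequence of this filtered complex is linear over $\C[\fd]$, through the left action of $U$ on $\mathsf X$. It shows that the kernel of the surjection
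\[
\gr\mathsf X\otimes_{\gr\cA}\gr\mathsf L\longrightarrow\gr(\mathsf X\otimes_\cA\mathsf L)
\]
is filtered by subquotients of $\operatorname{Tor}_1^{\gr\cA}(\gr\mathsf X,\gr\mathsf L)$. The sheaf $\gr\mathsf X$ is $D$-equivariant, so it is flat over the homogeneous open subset $O$ of $\operatorname{Spec}\gr\cA$. Hence the surjection is an isomorphism over $O$.
\end{proof}

We will use twice the following standard property of an equivariant coherent twisted $\mathscr D$-module $\mathscr N$ on $\cB$ with a good filtration \cite{BoB}:
\begin{equation}\label{grpush}
\sum(-1)^i[R^i\mu_*\gr\mathscr N]=\sum(-1)^i[\gr H^i(\cB,\mathscr N)].
\end{equation}
The equality holds in the equivariant $K$-group of any closed invariant set containing the image of the support of $\gr\mathscr N$. The right side does not depend on the good filtrations used.

\begin{lemma}\label{euler}
For $N\in O$, the virtual representation $\sum(-1)^iH^i(\cB_N,\cQ_N)$ of the stabilizer of $N$ in $D^+$ is the trivial character.
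\end{lemma}

\begin{proof}
The equivariant sheaf on $\cB$ with fibre $\mathsf M$ is $\mathscr D_{\kappa'}$, where $\kappa'=-w_0\kappa$ is again dominant. So the sheaf with fibre $\mathsf L_1$ is $\mathscr D_{\kappa'}\otimes_U\cA$, where the right action of $U$ on $\cA$ is turned into a left action by the antipode. Its associated graded sheaf is $\cQ_1$. By \eqref{BB} and \eqref{grpush} we have $[R\mu_*\cQ_1]=[\gr\cA]$ in $K^{D^+}(\overline O)$. Now restrict to $O$, where $\gr\cA$ is the structure sheaf.
\end{proof}

Let $\Psi_\varphi$ be the convolution operator $\xi\mapsto Rp_{2*}(\cF_\varphi\otimes^Lp_1^*\xi)$, the tensor product being taken on $Y\times Y$. It acts on $K^{D^+}(Y)=K^{T^+}(\mathrm{pt})$, and it is linear over the representation ring of $\langle\theta\rangle$. So it acts on the direct summand consisting of the class functions on the coset $T\theta$. This summand is $\C[X^\theta]$. By \eqref{BB} and \eqref{grpush},
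\begin{equation}\label{Psi1}
\Psi_\varphi(1)=[\cQ_\varphi].
\end{equation}

We recall how convolution localizes at a point $s\in T\theta$. The stabilizer in $W$ of the corresponding character of $X^\theta$ is $W_C$, because $C=D^s$ is connected. Put $n=[W:W_C]$. Then $Y^s$ consists of $n$ copies of $Y_C$, and $Z^s$ of $n^2$ copies of $Z_C$. For an equivariant class $\xi$, restrict $\xi$ to the fixed locus, decompose it into eigenspaces for $s$, and let $\ch_s\xi$ be the sum of their Chern characters with supports, weighted by the eigenvalues.

The Lefschetz--Riemann--Roch theorem \cite[\S5.11]{CG}, applied $C$-equivariantly as in \cite{EG}, gives a class $\bar\cF_\varphi$ in the completion of $H^C_*(Z^s)$. It is supported over $\overline O$, and
\begin{equation}\label{RR}
\ch_s(\Psi_\varphi\xi)=\bar\cF_\varphi*\ch_s\xi .
\end{equation}
This holds for $\xi\in K^{D^+}(Y)$, with values in $\hat S^{\oplus n}$. For nilpotent $N\in\fc$ it also holds for $s$-equivariant sheaves $\xi$ on $\cB_N$, with values in $H_*(\cB_N^s)$.

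On $\C[X^\theta]$ the map $\ch_s$ is Taylor expansion at the $n$ points of the $W$-orbit of $s$, so its image is dense. By (S1), the completion of $H_*^C(Z^s)$ is the algebra of $n\times n$ matrices over $\hat S\rtimes W_C$. As an algebra of operators on $\hat S^{\oplus n}$, this is the completion of $\C[X^\theta]\rtimes W$ along the orbit. The action is faithful. Therefore $\Psi_\varphi$ lies in this completion, and it is equal there to $\bar\cF_\varphi$.

\begin{lemma}\label{finite}
The operator $z_\varphi=\Psi_\varphi\circ w_0$ on $\C[X^\theta]$ has the form
\[
z_\varphi=\sum_{w\in W,\ w\kappa-\kappa\in\Lambda_0}a_w\,e^{w\kappa-\kappa}\,w,\qquad a_w\in\C .
\]
\end{lemma}

\begin{proof}
Taking $s=\theta$ above, we get $z_\varphi=\sum_{w\in W}b_ww$ with $b_w\in\hat S$. Since $z_\varphi$ preserves $\C[X^\theta]$, linear independence of automorphisms shows that the $b_w$ are rational functions.

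Let $x\in X^\theta$, and let $\mathscr N$ be the tensor product of $\mathscr L_\varphi$ with the line bundle whose fibre has weight $w_0x$. The $\fd$-modules $H^i(\cB,\mathscr N)$ have infinitesimal character $\kappa+x$. By \eqref{grpush}, $z_\varphi(e^x)$ is the trace of $T\theta$ on
\[
\sum_{i,j}(-1)^{i+j}H_j\bigl(\mathfrak n^-,H^i(\cB,\mathscr N)\bigr).
\]
By the Casselman--Osborne lemma, the weights of $\ft\subset\fd$ on these spaces are of the form $w(\kappa+x)-\varrho$, with $w\in W_D$. The derivative of the action of $T$ differs from the action of $\ft$ by $\kappa-\varrho$. So the weights of $T$ are of the form $w(\kappa+x)-\kappa$. Only $\theta$-fixed weights contribute to the trace, and when $\kappa+x$ is regular this forces $w\in W$. For such $x$ we obtain
\[
\sum_{w\in W}b_we^{wx}=\sum_{w\in W}a_w(x)\,e^{w\kappa-\kappa}e^{wx},\qquad a_w(x)\in\C .
\]
Multiply by a common denominator of the $b_w$ and take $x$ far from all walls. Terms with different $w$ then have disjoint supports, so $b_w=a_w(x)e^{w\kappa-\kappa}$. Finally, the centre of $D$ acts on $\cF_\varphi$ through $\varphi$, hence through the centre of $\bar D$. So the exponents $w\kappa-\kappa$ which occur lie in $(Q+\Lambda_0)^\theta=\Lambda_0$.
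\end{proof}

We may therefore regard $z_\varphi$ as an element of $A\rtimes W$. The map $\varphi\mapsto z_\varphi$ is additive, and twisting $\varphi$ by a character of $\langle\theta\rangle$ multiplies $z_\varphi$ by its value at $\theta$. So $z_\varphi$ depends only on the restriction of $\tr\varphi$ to the coset over $\theta$, and it does so linearly. For a class $\cP$ with orbit $O$, let $z_\cP$ be the element corresponding to the characteristic function of $\cP$.

\begin{lemma}\label{equivariant}
For $r\in R_O$ we have $rz_\cP r^{-1}=z_{r\cP}$.
\end{lemma}

\begin{proof}
For the linear part of $r$, use that $\tilde\Gamma$ acts on $\tilde\cA$ and fixes $\kappa$, so that the whole construction is equivariant. The translation part is given by a central element $\zeta\in\bar D$. Let $\varphi$ be irreducible, and let $\omega$ be the character by which the centre of $\bar D$ acts on it. Every exponent in $z_\varphi$ restricts to $\omega$. So translation by $\zeta$ multiplies both $z_\varphi$ and $\tr\varphi$ by $\omega(\zeta)^{-1}$.
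\end{proof}

For unitary $t\in\TT$ and nilpotent $N\in\fc$ put
\[
I(t,N,\eta)=\Ind_{A\rtimes W_C}^{A\rtimes W}\bigl(t\otimes E(N,\eta)\bigr).
\]

\begin{lemma}\label{rank}
If $N\notin\overline O$, then $z_\cP$ kills $I(t,N,\eta)$. If $N\in O$, then $z_\cP$ has rank at most one on $I(t,N,\eta)$, and it acts by zero unless $\eta=1$ and $(t,N)$ has class $\cP$.
\end{lemma}

\begin{proof}
Over $\C[\Lambda_0]\rtimes W$, the top degree quotient of $H_*(\cB_N^s)=H_*(\cB_N^C)^{\oplus n}$ is $\bigoplus_\eta I(t,N,\eta)\otimes\eta$. The element $\Psi_\varphi$ acts on it by convolution with $\bar\cF_\varphi$. This class is supported over $\overline O$, which gives the first assertion.

Let $N\in O$, and let $\xi$ be an $s$-equivariant coherent sheaf on $\cB_N$. The sheaf $\cQ_\varphi$ is flat over $O$. So Lemma \ref{product} and the projection formula give
\[
\Psi_\varphi(\xi)=\bigl[R\Gamma(Y,\gr\mathscr M\otimes^L\xi)\bigr]\cdot[\cQ_N\otimes\varphi].
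\]
By \eqref{RR},
\[
\bar\cF_\varphi*\ch_s\xi=\ell(\xi)\,\tr\varphi(s)\,\ch_s\cQ_N ,
\]
where the scalar $\ell(\xi)$ does not depend on $\varphi$. The classes $\ch_s\xi$ span the top degree quotient, as one sees by taking for $\xi$ the structure sheaves of the components of $\cB_N^s$.

Now take the linear combination of the $\varphi$ which defines $z_\cP$. It acts by zero unless $(t,N)$ has class $\cP$. In that case its image lies in the line spanned by the image of $\ch_s\cQ_N$. This vector is fixed by the centralizer of $N$ in $C$, so it lies in the summand $\eta=1$. The invertible factor $w_0$ does not affect ranks.
\end{proof}

Put $\cZ=\fc\cap R\cdot\overline O$. For $N\in\fc\cap R\cdot O$ we have $[\fd,N]^s=[\fc,N]$, so $C\cdot N$ is open in $\cZ$. Let $\hat S_\cZ$ be the closure of $S_\cZ$ in $\hat S$. Let $\tau_t:A\to\hat S$ be Taylor expansion along $t\exp\ft^\theta$; it is $W_t$-equivariant. Put $f_\cP=z_\cP(1)\in A$.

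\begin{lemma}\label{nonzero}
We have $\tau_t(wf_\cP)\in\hat S_\cZ$ for all $w\in W_\Omega$. If $(t,N)$ has class $\cP$, then $\res_N\tau_t(wf_\cP)\ne0$ for some $w\in W$.
\end{lemma}

\begin{proof}
By \eqref{Psi1}, $f_\cP$ is a linear combination of the classes $[\cQ_\varphi]$ with $\varphi$ irreducible. For $r\in R$, the function $rf_\cP$ is then a combination of classes of sheaves supported over $r\overline O$, since the translation part of $r$ only rescales each $[\cQ_\varphi]$. Up to the action of $W_C$, the $\tau_t(wrf_\cP)$ with $w\in W$ are the components of $\ch_s(rf_\cP)$. This proves the first assertion.

For the second, choose an $\mathfrak{sl}_2$-triple through $N$ in $\fc$, and let $Y'\subset Y$ be the preimage of its Slodowy slice. It is smooth and $s$-stable, and it meets $\mu^{-1}(\overline O)$ in $\cB_N$. The maps $\res_N$ on the $n$ components together amount to restriction to $(Y')^s$. By equivariance and Lemma \ref{product}, the derived restriction of $\cQ_\varphi$ to $Y'$ is $\cQ_N\otimes\varphi$. So $\ch_sf_\cP$ restricts to the class $\ch_s\cQ_N$, computed on $Y'$. If this class were zero, the Lefschetz--Riemann--Roch theorem on $Y'$ would give $\sum(-1)^i\tr(s\,|\,H^i(\cB_N,\cQ_N))=0$. By Lemma \ref{euler} the sum is $1$.
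\end{proof}

\section{Generic representations}\label{sec:generic}

We now combine the two previous sections. Fix a class $\cP$ with orbit $O$, let $R_\cP\subset R_O$ be its stabilizer, and put
\[
z=z_\cP\cdot\frac1{|R_\cP|}\sum_{r\in R_\cP}r\ \in\cH_0 .
\]
The two factors commute by Lemma \ref{equivariant}. Consider the monomials $e^{w\kappa-\kappa}wr$, with $w\in W$, $w\kappa-\kappa\in\Lambda_0$ and $r\in R_O$. Modulo scalars they form a finite group, the stabilizer of $-\kappa$ in $\Lambda_0\rtimes(W\rtimes R_O)$. Apply Lemma \ref{types} to this group. We get an algebra $\mathsf B$ and a compact open subgroup $K$, both depending only on $O$. By Lemma \ref{finite}, $z\in\mathsf B$. Define
\[
\Sigma_\cP=\{\sigma(\beta):\ \beta\text{ a simple $\mathsf B$-module with }z\beta\ne0\}.
\]
Let $I^+(t,N,\eta)$ be the $\cH_0$-module induced from $I(t,N,\eta)$. The module
\[
V(t,N)=\Ind_{A\rtimes W_t}^{\cH_0}\bigl(t\otimes\tilde E(N)\bigr)
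\]
is a direct summand of $I^+(t,N,1)$.

\begin{lemma}\label{exact}
Let $t\in\TT$ be unitary and $N\in\fc$ nilpotent.
\begin{enumerate}
\item[(a)] If $N\notin R\cdot\overline O$, then $z$ kills $I^+(t,N,\eta)$.
\item[(b)] If $N\in R\cdot O$, then $z$ has rank at most one on $I^+(t,N,\eta)$. It acts by zero unless $\eta=1$ and the class of $(t,N)$ lies in $R\cdot\cP$.
\item[(c)] If the class of $(t,N)$ lies in $R\cdot\cP$, then $z$ does not kill $V(t,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $A\rtimes W$, the module $I^+(t,N,\eta)$ is the sum of the conjugates of $I(t,N,\eta)$ by the elements of $R$. So (a) and the vanishing in (b) follow from Lemma \ref{rank}. In the remaining case of (b), $z_\cP$ can be non-zero only on the summands of class $\cP$, and it has rank at most one on each of them. These summands are permuted simply transitively by $R_\cP$. Hence $z$ has rank at most one.

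For (c) we may assume that $(t,N)$ has class $\cP$. Let $e$ be the central idempotent of $\mathsf B$ which generates the same two-sided ideal as $z$. A $\mathsf B$-module is killed by $e$ if and only if it is killed by $z$. In the $\cH_0$-module $A$ we have $z(1)=f_\cP$, so $ef_\cP=f_\cP$. Put
\[
\mathfrak a=\{a\in A:\ \tau_t(wa)\in\hat S_\cZ\text{ for all }w\in W_\Omega\}.
\]
This is an $\cH_0$-submodule of $A$. Let $A$ act on $H_*(\cB_N^C)$ through $\tau_t$. By (S3) and Frobenius reciprocity, $\res_N\circ\tau_t$ gives an $\cH_0$-linear map
\[
j:\mathfrak a\longrightarrow\Ind_{A\rtimes W_C}^{\cH_0}H_*(\cB_N^C).
\]
Lemma \ref{nonzero} says that $f_\cP\in\mathfrak a$ and $j(f_\cP)\ne0$.

By (S2), the submodule induced from the degrees below the top is filtered by modules $I^+(t,N',\eta')$ with $N$ in the boundary of $C\cdot N'$. Since $C\cdot N$ is open in $\cZ$, these $N'$ lie outside $\cZ$. By (a), the idempotent $e$ kills this submodule. As $e$ fixes $j(f_\cP)$, the image of $j(f_\cP)$ in the top degree quotient is non-zero.

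By (S3), the top degree part of $\res_N\tau_t(a)$ is obtained by applying a $W_C$-linear map $S^d\to E(N,1)$ to the degree $d$ part of $\tau_t(a)$. By (S4), the associated $W_t$-linear map $S^d\to\Ind_{W_C}^{W_t}E(N,1)$ has image $\tilde E(N)$. So the image of $\mathfrak a$ in the top degree quotient lies in $V(t,N)$. Thus $V(t,N)$ contains a non-zero vector fixed by $e$.
\end{proof}

\begin{thm}\label{detect}
Let $\pi$ be irreducible in $\Omega$, with associated data $t$, $\EE$ and $N$. If $\pi$ contains an element of $\Sigma_\cP$, then $O(\pi)\le O$. Suppose that $O(\pi)=O$ up to $R$. Then
\[
\sum_{\sigma\in\Sigma_\cP}\dim\Hom_K(\sigma,\pi)=
\begin{cases}
1&\text{if $\cP(\pi)\in R\cdot\cP$ and $\tilde E(N)$ occurs in $\EE$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the first case, the element of $\Sigma_\cP$ which occurs depends only on $(t,N)$.
\end{thm}

\begin{proof}
By Lemma \ref{types},
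\begin{equation}\label{ranksum}
\operatorname{rank}\bigl(z\,|\,V_0(\pi)\bigr)=\sum_\beta\operatorname{rank}(z\,|\,\beta)\,\dim\Hom_K(\sigma(\beta),\pi).
\end{equation}
By Lemma \ref{scaling}, $V_0(\pi)$ is the sum of the modules induced from $t\otimes E'$, where $E'$ runs over the irreducible $W_t$-summands of $\EE$. By Lemma \ref{lowest}(a), each of these is a summand of some $I^+(t,N',\eta')$ with $N\in\overline{C\cdot N'}$. If the rank is non-zero, Lemma \ref{exact}(a) shows that one such $N'$ lies in $R\cdot\overline O$. Then so does $N$, which proves the first assertion.

Now let $N\in R\cdot O$. Since $C\cdot N$ is open in $\cZ$, only the summands with $N'\in C\cdot N$ can contribute. By Lemma \ref{exact}(b) none contributes unless $\cP(\pi)\in R\cdot\cP$. In that case, by Lemma \ref{exact}(b) and (c), $z$ has rank one on $V(t,N)$ and kills every other summand of the $I^+(t,N,\eta')$. So the left side of \eqref{ranksum} is the multiplicity of $\tilde E(N)$ in $\EE$. By Lemma \ref{lowest}(b) this is $0$ or $1$. If it is $1$, then \eqref{ranksum} shows that exactly one $\sigma(\beta)\in\Sigma_\cP$ occurs, with multiplicity one. This $\beta$ is the unique simple $\mathsf B$-summand of $V(t,N)$ not killed by $z$.
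\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{components}, the generic members of $\Delta=[L,\delta]$ are the generic tempered representations whose class lies in a single orbit $R\cdot\cP$. Choose $\cP$ so that its nilpotent orbit $O$ is a fixed representative of $O(\Delta)$, and put $K_\Delta=K$.

The restriction of $i_P^G(\delta\otimes\chi)$ to $K$ does not depend on the unramified character $\chi$. For some unitary $\chi$ this representation is irreducible \cite{Wa}, and hence generic. By Theorem \ref{detect} and Lemma \ref{lowest}(b), it contains exactly one element of $\Sigma_\cP$, with multiplicity one. We define $\sigma_\Delta$ to be this element. No other element of $\Sigma_\cP$ occurs in a member of $\Delta$.

Since $\sigma_\Delta$ contains an $\Omega$-type, any irreducible representation containing it lies in $\Omega$. The rest of (i) is the first assertion of Theorem \ref{detect}.

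Let $\pi$ be tempered with $O(\pi)=O(\Delta)$. By Theorem \ref{detect} and Lemmas \ref{lowest}(b) and \ref{components}, $\pi$ contains an element of $\Sigma_\cP$ if and only if it is a generic member of $\Delta$. That element is then $\sigma_\Delta$, and its multiplicity is one. This is (ii).

Finally let $\pi$ be generic, with data $(t,N)$, and let $\Delta$ be the tempered component of the representation $\pi(t,N)$ of Lemma \ref{lowest}(c). Then $O(\Delta)=O(\pi)$. By Theorem \ref{detect} and Lemma \ref{lowest}(b), $\pi$ and $\pi(t,N)$ contain the same element of $\Sigma_\cP$, each with multiplicity one. By (ii) this element is $\sigma_\Delta$. Any other component $\Delta'$ with the same monodromy corresponds to a different $R$-orbit of classes, so Theorem \ref{detect} shows that $\pi$ does not contain $\sigma_{\Delta'}$. This is (iii).
\end{proof}

\begin{cor}\label{triangular}
For generic tempered components $\Delta$ and $\Delta'=[L',\delta']$ in $\Omega$ put
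\[
m(\Delta,\Delta')=\dim\Hom_{K_\Delta}(\sigma_\Delta,i_{P'}^G\delta').
\]
Then $m(\Delta,\Delta)=1$. For $\Delta'\ne\Delta$ we have $m(\Delta,\Delta')=0$ unless $O(\Delta')<O(\Delta)$. Moreover, a generic irreducible $\pi$ in $\Omega$ has monodromy at most $O$ if and only if it contains some $\sigma_\Delta$ with $O(\Delta)\le O$.
\end{cor}

\begin{proof}
Twist $\delta'$ so that $i_{P'}^G\delta'$ is irreducible and tempered, and apply Theorem \ref{main}(i) and (ii). The last assertion follows from (i) and (iii).
\end{proof}

\end{document}
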